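\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\OO}{{\rm O}}
\newcommand{\SO}{{\rm SO}}

\title{\bf Primary Decomposition for\\ Isotropic Gram Matrices}
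\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
El Maazouz, Sturmfels and Sverrisd\'ottir proved that the $(r+1)\times(r+1)$ minors of a symmetric matrix with zero diagonal blocks generate a prime ideal when $r$ exceeds twice the block size. We give an irredundant primary decomposition of this ideal for every rank and all block sizes. It comes with explicit generators for the radical, for each associated prime, and for each primary component. We also decide which of the corresponding varieties are normal, and we show that those have rational singularities.
\end{abstract}

\section{Introduction}

Take three triples of vectors in $\CC^r$, each triple spanning an isotropic subspace. The Gram matrix of these nine vectors has rank at most $r$, and it is built from three $3\times 3$ matrices:
\begin{equation}\label{eq:nine}
X\,=\,\begin{bmatrix}0&X_{12}&X_{13}\\ X_{12}^T&0&X_{23}\\ X_{13}^T&X_{23}^T&0\end{bmatrix}.
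\end{equation}
Now regard the $27$ entries as unknowns, and let $I$ be the ideal of $(r+1)\times(r+1)$ minors. Which primes are associated to $I$, and what are their generators? For the matrix \eqref{eq:nine}, the results of this article give the following picture.
\begin{itemize}\itemsep0pt
\item[$r=2$:] There are three minimal primes and four embedded primes.
\item[$r=3$:] There is one minimal prime, of multiplicity $27$, and there are four embedded primes.
\item[$r=4$:] There are four minimal primes and nine embedded primes. The four components are Cohen--Macaulay, but their union is not.
\item[$r=5$:] The ideal is primary, of multiplicity $8$. Its variety has rational singularities.
\item[$r=6$:] The ideal is radical and Cohen--Macaulay. None of its four components is normal or Cohen--Macaulay.
\item[$r\ge7$:] The ideal is prime. Its variety has rational singularities.
\end{itemize}

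El Maazouz, Sturmfels and Sverrisd\'ottir \cite{EMSS} studied these ideals for $n$ blocks of size $k$. Their motivation came from conformal field theory, a direction pursued further in \cite{BKMP}. The main theorem \cite[Theorem 2.5]{EMSS} says that $I$ is prime and Cohen--Macaulay for $r\ge 2k+1$. In lower rank, \cite[Section 6]{EMSS} gives the dimension, the number of irreducible components, and the Cohen--Macaulay property for $r\ge 2k-1$. The equations of the components and the embedded primes were obtained there only in special cases, mostly by computer. The case $k=1$, $r=3$ is the squared Grassmannian of \cite{DFRS}.

We remove the hypothesis on $r$, and we allow blocks of different sizes. Section \ref{sec2} states the results. Theorem \ref{thm:main} gives the radical and an irredundant primary decomposition of $I$, with generators for all ideals involved. Theorem \ref{thm:sing} describes the singularities. Corollary \ref{cor:thresholds} gives the exact thresholds for equal blocks. We work over $\CC$, and we do not claim that our generating sets are minimal.

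Section \ref{sec3} treats the ideal $\langle YY^T\rangle$ of a single isotropic block $Y$. This is the nullcone of the orthogonal group. Its reducedness and its minimal primes are understood \cite{KS,HJPS,Lor,SW}. We write down its primary components, modeled on those of De Concini, Eisenbud and Procesi \cite{DEP} for invariant ideals of a generic matrix. Their theory also covers our ideal $I$ when $n=2$.

In Section \ref{sec4} we pass from $n$ such blocks to $X$ by taking invariants. Conca and Welker \cite{CW} used this step to transfer primality and radicality, and it is also the method of \cite{EMSS}. We carry the equations along. Many primary components become redundant in the process, and Section \ref{sec5} determines exactly which ones survive. Section \ref{sec6} proves the results on singularities and computes multiplicities.

\section{Types and Their Ideals}\label{sec2}

Fix $r\ge1$, $n\ge2$ and block sizes $k_1,\dots,k_n\ge1$. We set
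\[
K=k_1+\dots+k_n,\qquad \ell=\lfloor r/2\rfloor,\qquad t_i=\min(k_i,\ell),\qquad \bt=(t_1,\dots,t_n).
\]
Let $X$ be the generic symmetric $K\times K$ matrix with zero diagonal blocks of sizes $k_1,\dots,k_n$. Its blocks are $X_{ij}$, and its $i$th block row is the $k_i\times K$ matrix $X_i$. The submatrix with rows $A$ and columns $B$ is $X_{A,B}$. We write $I_a(\cdot)$ for the ideal of $a\times a$ minors. Our objects are the ideal $I=I_{r+1}(X)\subset\CC[X]$ and its reduced variety $\cV$.

A {\em type} $\tau=(\bs,\epsilon)$ consists of integers $0\le s_i\le t_i$ and of a sign $\epsilon_i=\pm1$ for each $i$ in
\[
L\,=\,L(\bs)\,=\,\{\,i:2s_i=r\,\}.
\]
It describes $n$ isotropic subspaces of $\CC^r$. The $i$th has dimension $s_i$, and $\epsilon_i$ records its family when $2s_i=r$. There are no signs when $r$ is odd. We put $|\bs|=\sum s_i$ and $-\tau=(\bs,-\epsilon)$. The types $\tau$ and $-\tau$ are counted as one in all statements about ideals of $\CC[X]$.

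Let $F_\tau$ be the ideal generated by the polynomials
\begin{equation}\label{eq:F}
\det\begin{bmatrix}X_{A,B}&X_{A,D}\\ X_{C,B}&X_{C,D}\end{bmatrix}
\,-\,(-1)^{\ell+m}\,\epsilon_i\epsilon_j\,
\det\begin{bmatrix}X_{A,B}&X_{A,C}\\ X_{D,B}&0\end{bmatrix}.
\end{equation}
Here $i<j$ are in $L$, the sets $A$ and $B$ are $\ell$-subsets of the $i$th and the $j$th block, and $C,D$ are $m$-subsets of $\{1,\dots,K\}$ with $0\le m\le\ell$. Next, let $J_a(X_i)=\sum_g I_a(gX_i)^2$, where $g$ runs over $\CC^{a\times k_i}$. With these ingredients we define
\begin{align}
P_\tau\,&=\,I+F_\tau+\sum_{i=1}^n I_{s_i+1}(X_i),\label{eq:P}\\
Q_\tau\,&=\,I+F_\tau+\sum_{i=1}^n\bigl(I_{r-s_i+1}(X_i)+J_{s_i+1}(X_i)\bigr).\label{eq:Q}
\end{align}
The variety of $P_\tau$ is denoted $\cV_\tau$.

A type is {\em balanced} if $2s_i\le|\bs|$ for all $i$. A balanced type is {\em stable} unless it has one of the following two forms:
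\begin{itemize}\itemsep0pt
\item[(D1)] $L=\{i,j\}$, all other entries of $\bs$ are zero, and $\epsilon_i\epsilon_j\ne(-1)^\ell$;
\item[(D2)] $r=2$, $\bs\ne0$, and all signs agree.
\end{itemize}
A stable type is {\em essential} if there is a subset $Z\subseteq\{1,\dots,n\}$ such that
\begin{itemize}\itemsep0pt
\item[(E1)] $r-k_i\le s_i<r/2$ for all $i\in Z$;
\item[(E2)] $s_i=t_i$ for all $i\notin Z$, with at most one exception $i_0$, which must satisfy $2s_{i_0}=|\bs|$;
\item[(E3)] $|Z|$ is even or $|\bs|\ge r$.
\end{itemize}

\begin{theorem}\label{thm:main}
The following hold for every rank and all block sizes.
\begin{itemize}
\item[(a)] For every type $\tau$, the ideal $P_\tau$ is prime and $Q_\tau$ is $P_\tau$-primary. Distinct stable types give distinct primes. If $\tau$ is stable and $\rho=\min(r,|\bs|)$, then
\begin{equation}\label{eq:dim}
\dim\cV_\tau\,=\,\sum_{i=1}^n\Bigl(s_i(k_i-s_i)+s_ir-\binom{s_i+1}{2}\Bigr)-\binom r2+\binom{r-\rho}{2}.
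\end{equation}
\item[(b)] The radical of $I$ equals $\,I+I_{\ell+1}(X_1)+\dots+I_{\ell+1}(X_n)$.
\item[(c)] The intersection $\,I=\bigcap_{\tau\ {\rm essential}}Q_\tau\,$ is an irredundant primary decomposition. In particular, the associated primes of $I$ are the $P_\tau$ with $\tau$ essential.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:sing}
Let $\tau$ be stable. The normalization of $\cV_\tau$ has rational singularities. The variety $\cV_\tau$ fails to be normal if and only if $L\ne\emptyset$ and $|\bs|-|L|\ge r$. In that case it is not Cohen--Macaulay either, provided $\sum_{i\in L}(k_i-\ell+1)\ge2$.

If $r$ is odd or $r>2\max k_i$, then $\cV$ itself is irreducible with rational singularities, so it is normal and Cohen--Macaulay.
\end{theorem}

Suppose that all blocks have size $k$. For $r\ge2k+1$, condition (E1) forces $Z=\emptyset$, and the only essential type is $\bs=(k,\dots,k)$. Here $I=Q_\tau=P_\tau$, which is the primality in \cite[Theorem 2.5]{EMSS}. For the other ranks the list also becomes simple.

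\begin{corollary}\label{cor:equal}
Let $k_1=\dots=k_n=k$ and $r\le2k$. The associated primes of $I$ are indexed by the stable types with $s_i\ge r-k$ for all $i$, except that, for odd $n$, one omits those with $\,2\max s_i<|\bs|<r$.
\end{corollary}

\begin{proof}
Here $t_i=\ell\ge r-k$. Let $\tau$ be essential. Then $s_i\ge r-k$ for $i\ne i_0$, and also $s_{i_0}=\sum_{j\ne i_0}s_j\ge r-k$. If $2\max s_i<|\bs|<r$, then no $s_i$ equals $\ell$ and there is no index $i_0$. So $Z=\{1,\dots,n\}$, and $n$ is even by (E3).

Conversely, take a type in the list. If $|\bs|\ge r$, let $Z$ be the complement of $L$. If $|\bs|<r$, then $L=\emptyset$. In that case take $Z=\{1,\dots,n\}$ for even $n$. For odd $n$, remove from this set one index $i$ with $2s_i=|\bs|$.
\end{proof}

\begin{corollary}\label{cor:thresholds}
Let $k_1=\dots=k_n=k$, $\,n\ge3$ and $r\ge2$.
\begin{itemize}
\item[(a)] The ideal $I$ is prime exactly for $r\ge2k+1$, radical exactly for $r\ge2k$, and Cohen--Macaulay exactly for $r\ge2k-1$. It has embedded primes whenever $r\le2k-2$.
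\item[(b)] The variety $\cV$ is normal if and only if $r$ is odd or $r\ge2k+1$. It is Cohen--Macaulay if and only if $r$ is odd or $r\ge2k$.
\item[(c)] Let $r\le2k$ be even. If $r=2$ or $(n,r)=(3,4)$, then the components of $\cV$ have rational singularities. In all other cases, no component is normal or Cohen--Macaulay.
\end{itemize}
\end{corollary}

\begin{example}[$k\ge2$, $r=2$]
All stable types are essential. Apart from $\bs=0$, they are the pairs of disjoint non-empty subsets of $\{1,\dots,n\}$, taken without order. Hence $I$ has $(3^n+3)/2-2^n$ associated primes. For $n=3$ these are the three minimal and four embedded primes computed in \cite[Example 2.10]{EMSS}.
\end{example}

\begin{example}[$k=n=3$, $r=4$]
The vector $\bs=(2,2,2)$ carries four types, of dimension $15$. The permutations of $(2,2,1)$ carry six types, of dimension $13$, and those of $(2,1,1)$ carry three, of dimension $11$. The stable type $(1,1,1)$ is omitted because $n$ is odd.
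\end{example}

\begin{example}[$k=2$, $r=4$]
The main component in \cite[Section 4]{EMSS} has $\bs=(2,\dots,2)$ and equal signs. Its prime ideal is generated by the $5\times5$ minors together with the cubics and quartics \eqref{eq:F} for $m=1,2$. The choice $A=\{3,4\}$, $B=\{5,6\}$, $C=D=\{1\}$ gives the cubic displayed in \cite[Example 2.10]{EMSS}, up to a scalar. For $m=1$ the formula is symmetric in $C$ and $D$. Choosing these outside $A\cup B$ yields $9$ cubics for $n=3$ and $60$ cubics for $n=4$. Both numbers agree with the computations in \cite{EMSS}.
\end{example}

\section{A Single Block}\label{sec3}

Let $V=\CC^r$, with orthonormal basis $e_1,\dots,e_r$. In this section $Y$ is a $k\times r$ matrix of unknowns, with rows $y_a$, and $T=\CC[Y]/\langle YY^T\rangle$. For a partition $\lambda$, let $c_j(\lambda)$ be the length of its $j$th column. We use two classical facts.

First, $\CC[Y]=\bigoplus M_\lambda$, summed over all $\lambda$ with $c_1(\lambda)\le\min(k,r)$. Here $M_\lambda$ is the irreducible $\GL(k)\times\GL(r)$-module generated by the product $\delta_\lambda$ of the leading principal minors of sizes $c_1(\lambda),c_2(\lambda),\dots$. These are the isotypic components for $\GL(k)$. The ideal generated by $M_\lambda$ is $\bigoplus_{\mu\supseteq\lambda}M_\mu$, by \cite[Theorem 4.1]{DEP}. The module $M_{(1^a)}$ is spanned by the $a\times a$ minors. The module $M_{(2^a)}$ is spanned by the products of two maximal minors of $gY$, for $g\in\CC^{a\times k}$.

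Second, let $T_\lambda$ be the image of $M_\lambda$ in $T$, so $T=\bigoplus T_\lambda$. Then $T_\lambda\ne0$ if and only if
\begin{equation}\label{eq:adm}
c_1(\lambda)\le k\quad\text{and}\quad c_1(\lambda)+c_2(\lambda)\le r .
\end{equation}
In that case $T_\lambda\cong E_\lambda\otimes V_\lambda$, with $E_\lambda$ irreducible for $\GL(k)$ and $V_\lambda$ irreducible for $\OO(r)$. If $c_1(\lambda)>r/2$, let $\bar\lambda$ arise from $\lambda$ by shortening the first column to length $r-c_1(\lambda)$. Then
\begin{equation}\label{eq:twist}
V_\lambda\,\cong\,V_{\bar\lambda}\otimes\det .
\end{equation}
See \cite{KV} and \cite[\S19.5]{FH}. For $c_1(\lambda)\le r/2$ we set $\bar\lambda=\lambda$. From now on, all partitions indexing $T$ satisfy \eqref{eq:adm}.

For $0\le s\le\min(k,\ell)$, let $\cT_s$ be the variety of matrices with $YY^T=0$ and rank at most $s$. If $2s<r$, then $\SO(r)$ is transitive on isotropic $s$-spaces, so the matrices of rank $s$ in $\cT_s$ form one orbit of $\GL(k)\times\SO(r)$.

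If $r=2\ell$, then the isotropic $\ell$-spaces form two families, which reflections exchange. Two of them, $U$ and $U'$, lie in the same family if and only if $\dim(U\cap U')\equiv\ell\pmod 2$. We label the families with the Hodge star. Put $[v_1\wedge\dots\wedge v_r]=(\sqrt{-1})^{\ell}\det(v_1,\dots,v_r)$, and define $*$ on $\wedge^\ell V$ by $\langle*\alpha,\beta\rangle=[\alpha\wedge\beta]$. Then $*$ is an involution, and it anticommutes with reflections. It acts on $\wedge^\ell U$ by a sign, which is the sign of the family of $U$. Accordingly $\cT_\ell=\cT_\ell^+\cup\cT_\ell^-$, and both pieces contain $\cT_{\ell-1}$. Writing $y_A$ for the wedge of the rows in an $\ell$-set $A$, we have $*y_A=\pm y_A$ on $\cT_\ell^\pm$.

Each $\cT_s$ with $2s<r$, and each $\cT^\pm_\ell$, is the birational image of the bundle $\CC^k\otimes\mathcal U$, where $\mathcal U$ is the tautological bundle on a family of isotropic subspaces. So it is irreducible of dimension $s(k-s)+sr-\binom{s+1}{2}$. It has rational singularities, by Kempf's theorem on birational collapsings of completely reducible homogeneous bundles \cite{Kem}; see also \cite[Section 5]{Lor}.

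We now consider two ideals of $T$:
\begin{equation}\label{eq:pq}
\pp_s=I_{s+1}(Y)=\!\!\bigoplus_{c_1(\lambda)>s}\!\!T_\lambda,\qquad
\qq_s=I_{r-s+1}(Y)+J_{s+1}(Y)=\!\!\!\!\bigoplus_{c_1(\lambda)>r-s\ {\rm or}\ c_2(\lambda)>s}\!\!\!\!T_\lambda .
\end{equation}

\begin{lemma}\label{lem:primary}
The ideal $\pp_s$ is the vanishing ideal of $\cT_s$. If $2s<r$, then $\qq_s$ is $\pp_s$-primary. If $2s=r$, then $\qq_s=\pp_s$.
\end{lemma}

\begin{proof}
The vanishing ideal is stable under $\GL(k)\times\OO(r)$, so it is a sum of modules $T_\lambda$. If $c_1(\lambda)\le s$, then some translate of $\delta_\lambda$ is nonzero at any given matrix of rank $s$. This proves the first claim. The last claim is clear from \eqref{eq:pq}.

Let $2s<r$. We have $\qq_s\subseteq\pp_s$, and the square of each $(s+1)\times(s+1)$ minor lies in $\qq_s$. So $\sqrt{\qq_s}=\pp_s$. An embedded prime of $\qq_s$ would be stable under the connected group $\GL(k)\times\SO(r)$, and hence would contain $\pp_{s-1}$. The annihilator of $\pp_{s-1}$ in $T/\qq_s$ would then be nonzero. Being stable under $\GL(k)\times\OO(r)$, it would contain some $T_\lambda$ with $c_1(\lambda)\le r-s$ and $c_2(\lambda)\le s$.

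Let $\mu$ arise from $\lambda$ by inserting a column of length $s$. Since $\delta_\mu=\delta_\lambda\delta_{(1^s)}$, we have $T_\mu\subseteq T_\lambda\,\pp_{s-1}\subseteq\qq_s$. But $c_1(\mu)\le\min(k,r-s)$ and $c_2(\mu)\le s$, so $T_\mu$ is nonzero modulo $\qq_s$. This is a contradiction.
\end{proof}

Now let $r=2\ell\le2k$. We write $\pp_\ell^\pm=\qq_\ell^\pm$ for the prime ideal of $\cT_\ell^\pm$. Let $H^\pm\subset T/\pp_\ell$ be the ideal generated by the coordinates of all $y_A\pm*y_A$, and let $H^0=\bigoplus_{c_1(\lambda)<\ell}T_\lambda$.

\begin{lemma}\label{lem:signs}
We have $T/\pp_\ell=H^0\oplus H^+\oplus H^-$ and $\pp_\ell^\pm/\pp_\ell=H^\mp$. If $c_1(\lambda)=\ell$, then $T_\lambda=T_\lambda^+\oplus T_\lambda^-$, where $T_\lambda^\pm=T_\lambda\cap H^\pm$.
\end{lemma}

\begin{proof}
The ideal $H^\pm$ vanishes on $\cT_\ell^\mp$, and $T/\pp_\ell$ is reduced. So $H^+\cap H^-=0$, while $H^++H^-=\pp_{\ell-1}/\pp_\ell$. If $f$ vanishes on $\cT^+_\ell$, then it vanishes on $\cT_{\ell-1}$, so $f=f^++f^-$ with $f^\pm\in H^\pm$. Now $f^+$ vanishes on both components, and therefore $f\in H^-$. The other sign is symmetric. The last claim holds because $H^\pm$ is stable under $\GL(k)$.
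\end{proof}

\begin{remark}
The nilradical of $T$ is $I_{\ell+1}(Y)$, so $T$ is reduced exactly when $r\ge2k$. This is due to Kraft and Schwarz \cite{KS}; see also \cite[Theorem 1.3]{HJPS}. The radicality asserted for even $r$ in \cite[Lemma 6.4]{EMSS} should therefore be restricted to $r=2k$.
\end{remark}

\section{Equations}\label{sec4}

From now on $Y$ is the $K\times r$ matrix with block rows $Y_1,\dots,Y_n$. We set
\[
S\,=\,\CC[Y]/\langle Y_1Y_1^T,\dots,Y_nY_n^T\rangle\,=\,T^{(1)}\otimes\dots\otimes T^{(n)},\qquad R\,=\,S^{\OO(r)} .
\]
By the fundamental theorems for $\OO(r)$ \cite{Weyl}, and because taking invariants is exact, the substitution $X=YY^T$ identifies $\CC[X]/I$ with $R$. We view $P_\tau$ and $Q_\tau$ as ideals of $R$.

For a type $\tau$, let $\cY_\tau=\prod_i\cT_{s_i}^{\epsilon_i}$. Let $\pp_\tau$ and $\qq_\tau$ be the sums of the extensions to $S$ of the ideals $\pp_{s_i}^{\epsilon_i}$ and $\qq_{s_i}^{\epsilon_i}$. The superscript is absent for $i\notin L$. Then $\pp_\tau$ is the prime ideal of $\cY_\tau$.

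The ideal $\qq_\tau$ is $\pp_\tau$-primary. Indeed, filter each factor $T/\qq$ by the annihilators of the powers of $\pp$. By Lemma \ref{lem:primary}, the successive quotients are torsion-free over $T/\pp$, so they embed in free modules. Hence $S/\qq_\tau$ is filtered by submodules of free $S/\pp_\tau$-modules.

\begin{proposition}\label{prop:contract}
We have $\pp_\tau\cap R=P_\tau$ and $\qq_\tau\cap R=Q_\tau$.
\end{proposition}

\begin{proof}
Let $\Theta:\CC^{K\times r}\to V^{\otimes d}$ be an $\OO(r)$-equivariant polynomial map. Any element of the ideal generated by its coordinates has the form $\langle\Theta,\Psi\rangle$. If the element is invariant, then averaging makes $\Psi$ equivariant. By the first fundamental theorem, $\Psi$ is then a combination, with invariant coefficients, of tensor products of rows of $Y$ and copies of $\sum_pe_p\otimes e_p$, in any order. So the invariants in this ideal are generated by the contractions of $\Theta$ with such products. Also, taking invariants commutes with sums of $\OO(r)$-stable ideals.

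First let $\alpha$ be the wedge of the rows of $gY_i$, where $g\in\CC^{a\times k_i}$, and take $\Theta=\alpha$ or $\Theta=\alpha\otimes\alpha$. Contracting two slots of $\Theta$ with each other gives zero in $S$, because $Y_iY_i^T=0$. Only contractions with rows remain, and $\langle\alpha,y_C\rangle$ is a maximal minor of $gX_i$. Therefore
\begin{equation}\label{eq:IJ}
I_a(Y_i)\cap R=I_a(X_i)\qquad\text{and}\qquad J_a(Y_i)\cap R=J_a(X_i).
\end{equation}
This proves the proposition when $L=\emptyset$.

Let $L\ne\emptyset$. A reflection exchanges $\qq_\tau$ and $\qq_{-\tau}$, so $\qq_\tau\cap R=\qq_\tau\cap\qq_{-\tau}\cap R$. We work modulo the $\OO(r)$-stable ideal $\sum_i\qq_{s_i}S$. By Lemma \ref{lem:signs}, the quotient is a direct sum of subspaces indexed by $\gamma\in\{0,+,-\}^L$. The ideal $\qq_\tau$ is the sum of those with $\gamma_i=-\epsilon_i$ for some $i$. Hence
\[
\qq_\tau\cap\qq_{-\tau}\,=\,\sum_{i<j\ {\rm in}\ L}\bigl(H_i^{-\epsilon_i}H_j^{\epsilon_j}+H_i^{\epsilon_i}H_j^{-\epsilon_j}\bigr).
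\]
Splitting $\wedge^\ell V$ into the eigenspaces of $*$ shows that the summand for $i<j$ is generated by the coordinates of the $\OO(r)$-equivariant maps
\[
\Theta\,=\,y_A\otimes y_B-\epsilon_i\epsilon_j\,(*y_A)\otimes(*y_B)\ \in\ \wedge^\ell V\otimes\wedge^\ell V,
\]
with $A$ in block $i$ and $B$ in block $j$. A contraction of two slots in the same factor $\wedge^\ell V$ is zero. So it remains to pair $\Theta$ with $\sum_M(e_M\wedge y_C)\otimes(e_M\wedge y_D)$, where $|C|=|D|=m$ and $M$ runs over the $(\ell-m)$-subsets of $\{1,\dots,r\}$. We apply the Cauchy--Binet formula to
\[
\begin{bmatrix}X_{A,B}&X_{A,C}\\ X_{D,B}&0\end{bmatrix}
=\begin{bmatrix}Y_A&X_{A,C}&0\\ 0&0&{\rm Id}_m\end{bmatrix}
\begin{bmatrix}Y_B^T&0\\ 0&{\rm Id}_m\\ X_{D,B}&0\end{bmatrix}.
\]
This evaluates the first term of the pairing:
\[
\sum_M\langle y_A,e_M\wedge y_C\rangle\langle y_B,e_M\wedge y_D\rangle\,=\,(-1)^m\det\begin{bmatrix}X_{A,B}&X_{A,C}\\ X_{D,B}&0\end{bmatrix}.
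\]
For the second term, the definition of $*$ gives
\[
\sum_M[y_A\wedge e_M\wedge y_C]\,[y_B\wedge e_M\wedge y_D]\,=\,(-1)^\ell\langle y_A\wedge y_C,\,y_B\wedge y_D\rangle\,=\,(-1)^\ell\det\begin{bmatrix}X_{A,B}&X_{A,D}\\ X_{C,B}&X_{C,D}\end{bmatrix}.
\]
Thus the pairing equals \eqref{eq:F} up to sign. Together with \eqref{eq:IJ}, this proves $\qq_\tau\cap R=Q_\tau$. The same argument, modulo $\sum_i\pp_{s_i}S$, gives $\pp_\tau\cap R=P_\tau$.
\end{proof}

The set $\cY_\tau\cup\cY_{-\tau}$ is closed and $\OO(r)$-stable. Hence $\cV_\tau$ is exactly the image of $\cY_\tau$ under $Y\mapsto YY^T$. The next lemma explains the word ``stable''. We write $U_i$ for the row span of $Y_i$.

\begin{lemma}\label{lem:generic}
Let $\tau$ be a type and $\rho=\min(r,|\bs|)$.
\begin{itemize}
\item[(a)] If $\tau$ is stable and $Y\in\cY_\tau$ is generic, then $U_1+\dots+U_n$ is nondegenerate of dimension $\rho$. Hence $X=YY^T$ has rank $\rho$, and $X_i$ has rank $s_i$.
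\item[(b)] If $\tau$ is not stable, $Y\in\cY_\tau$, and $\dim U_i=s_i$ for all $i$, then some $U_i$ contains a nonzero vector orthogonal to all of $U_1,\dots,U_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The rows of $Y$ span at most $\rho$ dimensions, and $\cY_\tau$ is irreducible. So it suffices to find one point where $YY^T$ has rank $\rho$. We may assume $\rho>0$.

Suppose $|L|\le1$. Choose $\bs'\le\bs$ with $|\bs'|=\rho$, and note that $2s_i'\le\rho$. Cut $\ZZ/\rho\ZZ$ into intervals of lengths $s_i'$, and join each $a$ to $a\pm\lfloor\rho/2\rfloor$. No edge lies inside an interval. The graph is a perfect matching or an odd cycle, so its adjacency matrix is invertible. That matrix is the Gram matrix of $\rho$ vectors in $V$. We use the $i$th interval of vectors as rows of $Y_i$ and fill up with zero rows. A reflection corrects the sign, if there is one.

Suppose $|L|\ge2$, so $\rho=r$. If $\epsilon_i\epsilon_j=(-1)^\ell$ for some $i\ne j$ in $L$, we can take $U_i\oplus U_j=V$. Otherwise, pick any $i\ne j$ in $L$ and let $U_i+U_j$ be a hyperplane. Stability now forces $r\ge4$ and $s_h>0$ for a third index $h$. Since $\SO(r)$ acts irreducibly on $V$, we can move $U_h$ out of that hyperplane.

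(b) If $s_i>\sum_{j\ne i}s_j$, then such a vector exists in $U_i$ for dimension reasons. In case (D1) we have $U_i\cap U_j\ne0$ by parity. In case (D2) all nonzero $U_i$ are the same line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and (b)]
Contractions of prime and primary ideals are prime and primary. So the first claim in (a) follows from Proposition \ref{prop:contract}.

Let $\tau$ be stable. By Lemma \ref{lem:generic}, the generic ranks of the $X_i$ on $\cV_\tau$ determine $\bs$. If $i,j\in L$ and $\dim U_i=\dim U_j=\ell$, then $X_{ij}$ has rank $\ell-\dim(U_i\cap U_j)$. Therefore
\begin{equation}\label{eq:parity}
(-1)^{{\rm rank}(X_{ij})}\,=\,\epsilon_i\epsilon_j .
\end{equation}
So $\cV_\tau$ determines $\pm\tau$. By Witt's theorem, the generic fiber of $\cY_\tau\to\cV_\tau$ lies in one $\OO(r)$-orbit, with stabilizer $\OO(r-\rho)$, and it contains an $\SO(r)$-orbit. Its dimension is thus $\binom r2-\binom{r-\rho}{2}$. This gives \eqref{eq:dim}.

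For (b), note that $\sum_iI_{\ell+1}(Y_i)$ is the nilradical of $S$. Indeed, it is nilpotent, and the quotient is a tensor product of reduced $\CC$-algebras by Lemma \ref{lem:primary}. Now apply \eqref{eq:IJ}.
\end{proof}

\section{Embedded Primes}\label{sec5}

This section proves Theorem \ref{thm:main} (c). For a tuple of partitions $\bl=(\lambda^1,\dots,\lambda^n)$, set $S_\bl=\bigotimes_iT^{(i)}_{\lambda^i}$. These are the isotypic components of $S$ under $\prod_i\GL(k_i)$. Lemma \ref{lem:signs} splits them further as $S_\bl=\bigoplus_\eta S_\bl^\eta$, where $\eta$ assigns a sign to each $i$ with $2c_1(\lambda^i)=r$. The summands are $\SO(r)$-stable, and a reflection maps $S_\bl^\eta$ onto $S_\bl^{-\eta}$.

We say that a type $\tau=(\bs,\epsilon)$ {\em sees} $(\bl,\eta)$ if
\begin{equation}\label{eq:sees}
c_2(\lambda^i)\,\le\,s_i\,\le\,r-c_1(\lambda^i)\quad\text{for all }i,
\end{equation}
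and $\epsilon$ agrees with $\eta$ wherever both are defined. By \eqref{eq:pq} and Lemma \ref{lem:signs}, the ideal $\qq_\tau$ is the direct sum of the $S^\eta_\bl$ that $\tau$ does not see. The same description holds for $\pp_\tau$, with \eqref{eq:sees} replaced by $c_1(\lambda^i)\le s_i$.

Given $\bl$, we put
\begin{equation}\label{eq:Z}
Z\,=\,\{\,i:c_1(\lambda^i)>r/2\,\}\qquad\text{and}\qquad\bmu\,=\,(\bar\lambda^1,\dots,\bar\lambda^n).
\end{equation}
The spaces $S_\bl$ and $S_\bmu$ differ only in the factors $i\in Z$. So \eqref{eq:twist} has two consequences:
\begin{itemize}\itemsep0pt
\item[(T1)] $S_\bl^\eta$ contains a nonzero $\SO(r)$-invariant if and only if $S_\bmu^\eta$ does.
\item[(T2)] $S_\bl$ contains a nonzero $\OO(r)$-invariant if and only if $S_\bmu$ contains a nonzero semi-invariant with character $\det^{|Z|}$.
\end{itemize}

\begin{lemma}\label{lem:necessary}
Let $f\in S_\bl\cap R$ have a nonzero component in $S_\bl^\eta$. Set $h_i=c_1(\bar\lambda^i)$. Then the type $(\bh,\eta)$ is stable. Moreover, $|Z|$ is even or $|\bh|\ge r$.
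\end{lemma}

\begin{proof}
By (T1), there is a nonzero $\SO(r)$-invariant $g\in S_\bmu^\eta$. It does not vanish identically on $\cY_{(\bh,\eta)}$, but it vanishes wherever some $Y_i$ has rank below $h_i$. Pick $Y\in\cY_{(\bh,\eta)}$ with $g(Y)\ne0$.

Suppose the type is not stable. Lemma \ref{lem:generic} (b) gives a nonzero vector $u\in U_i$ such that all rows of $Y$ lie in $u^\perp$. Choose an isotropic $u'$ with $u\cdot u'=1$. Consider the one-parameter subgroup of $\SO(r)$ that sends $u\mapsto zu$ and $u'\mapsto z^{-1}u'$ and fixes $\{u,u'\}^\perp$. It moves $Y$ to a limit as $z\to0$, and the rank of $Y_i$ drops in that limit. Hence $g(Y)=0$, a contradiction.

Now let $|\bh|<r$. Since $\bh$ is balanced, there are no signs. By (T2) we may take $g$ with character $\det^{|Z|}$. By Lemma \ref{lem:generic} (a), the rows of a generic $Y\in\cY_\bh$ span a proper nondegenerate subspace. So $Y$ is fixed by a reflection. Since $g(Y)\ne0$, the number $|Z|$ is even.
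\end{proof}

\begin{proposition}\label{prop:cover}
The ideals $Q_\tau$ with $\tau$ essential intersect in the zero ideal of $R$.
\end{proposition}

\begin{proof}
The intersection is stable under $\prod_i\GL(k_i)$. So it suffices to take $f$, $\bl$, $\eta$, $\bh$ as in Lemma \ref{lem:necessary} and to find an essential type that sees $(\bl,\eta)$. Note that $c_2(\lambda^i)\le h_i\le t_i$.

Start with $s_i=h_i$ for $i\in Z$ and $s_i=t_i$ for $i\notin Z$. If this vector is not balanced, then a unique index $i_0$ satisfies
\[
s_{i_0}\,>\,\sum_{j\ne i_0}s_j\,\ge\,\sum_{j\ne i_0}h_j\,\ge\,h_{i_0}.
\]
In particular $i_0\notin Z$. In that case we lower $s_{i_0}$ to $\sum_{j\ne i_0}s_j$. Now $\bs$ is balanced, and $\bh\le\bs\le\bt$.

For $i\in Z$ we have $s_i=r-c_1(\lambda^i)$, which gives (E1). Condition (E2) holds by construction, and (E3) follows from Lemma \ref{lem:necessary}. The inequalities \eqref{eq:sees} hold as well, because $s_i\le r/2\le r-c_1(\lambda^i)$ for $i\notin Z$.

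It remains to extend $\eta$ from $L(\bh)$ to signs $\epsilon$ on $L(\bs)$ that avoid (D1) and (D2). For balanced types, both forms require $|L(\bs)|\ge2$, so assume this. If $L(\bs)\ne L(\bh)$, we choose a new sign so that some pair satisfies $\epsilon_i\epsilon_j=(-1)^\ell$. This excludes both forms. If $L(\bs)=L(\bh)$ and $(\bs,\eta)$ had either form, then all nonzero entries of $\bs$ would lie in $L(\bh)$. This would force $\bs=\bh$, contradicting the stability of $(\bh,\eta)$.
\end{proof}

\begin{proposition}\label{prop:needed}
For each essential type $\tau$, some nonzero $f\in R$ lies in $Q_{\tau'}$ for all stable types $\tau'\ne\pm\tau$.
\end{proposition}

\begin{proof}
Fix a set $Z$ that satisfies (E1)--(E3). By Lemma \ref{lem:generic} (a), each $X_i$ has an $s_i\times s_i$ minor $\Delta_i$ that is not identically zero on $\cY_\tau$. Here $\Delta_i=1$ if $s_i=0$. Let $g=\Delta_1^2\cdots\Delta_n^2$. If $|Z|$ is odd, then $|\bs|\ge r$, and we multiply $g$ by an $r\times r$ minor of $Y$ that is not identically zero on $\cY_\tau$. In either case, $g$ is a semi-invariant with character $\det^{|Z|}$, and $g\notin\pp_\tau$.

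Since $\Delta_i^2\in J_{s_i}(Y_i)$, the element $g$ only has components in spaces $S_\bmu$ with $c_2(\mu^i)\ge s_i$ for all $i$. One of its components lies outside $\pp_\tau$. That component belongs to $S_\bmu^\epsilon$ for some $\bmu$ with
\[
c_1(\mu^i)\,=\,c_2(\mu^i)\,=\,s_i\quad\text{for all }i .
\]
Define $\bl$ by lengthening the first column of $\mu^i$ to $r-s_i$ for each $i\in Z$. By (E1), these partitions satisfy \eqref{eq:adm}, and $\bl,\bmu,Z$ are related as in \eqref{eq:Z}.

If $L=\emptyset$, then (T2) gives a nonzero $f\in S_\bl\cap R$. If $L\ne\emptyset$, then (T1) gives a nonzero $\SO(r)$-invariant in $S_\bl^\epsilon$. Adding its image under a reflection yields a nonzero $f\in R$ that lies in $S_\bl^\epsilon\oplus S_\bl^{-\epsilon}$.

Suppose $\tau'=(\bs',\epsilon')$ is stable and $f\notin Q_{\tau'}$. Then $\tau'$ sees $(\bl,\epsilon)$ or $(\bl,-\epsilon)$. By \eqref{eq:sees}, we have $s_i'\ge s_i$ for all $i$, with equality for $i\in Z$. Equality also holds when $s_i=t_i$. This leaves at most the index $i_0$ of (E2). Since $\bs'$ is balanced,
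\[
s'_{i_0}\,\le\,\sum_{j\ne i_0}s_j'\,=\,\sum_{j\ne i_0}s_j\,=\,s_{i_0}.
\]
Hence $\bs'=\bs$, and then $\epsilon'=\pm\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Proposition \ref{prop:cover} gives the decomposition. Its radicals are distinct by part (a). No component can be omitted, by Proposition \ref{prop:needed}.
\end{proof}

\section{Singularities and Thresholds}\label{sec6}

We use Boutot's theorem \cite{Bou}: over $\CC$, the quotient of an affine variety with rational singularities by a reductive group has rational singularities. It applies to $\cY_\tau$, which is a product of varieties with rational singularities.

\begin{proof}[Proof of Theorem \ref{thm:sing}]
If $L=\emptyset$, then $\CC[\cV_\tau]=\CC[\cY_\tau]^{\OO(r)}$ has rational singularities, whether or not $\tau$ is stable. If $r$ is odd or $r>2\max k_i$, then $L(\bt)=\emptyset$ and $\cV=\cV_\bt$. This proves the last assertion.

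Let $\tau$ be stable with $L\ne\emptyset$. The ring $\widetilde R=\CC[\cY_\tau]^{\SO(r)}$ has rational singularities. By the first fundamental theorem for $\SO(r)$, it is generated as a $\CC[\cV_\tau]$-module by $1$ and the determinants $[y_D]$ with $|D|=r$. Let $A$ be an $\ell$-subset of a block $i\in L$, and let $|C|=\ell$. On $\cY_\tau$ we have
\begin{equation}\label{eq:conductor}
[y_A\wedge y_C]=\epsilon_i\det X_{A,C},\qquad\text{and hence}\qquad
\det X_{A,C}\cdot[y_D]=\pm\det\begin{bmatrix}X_{A,D}\\ X_{C,D}\end{bmatrix}.
\end{equation}
So $I_\ell(X_i)\,\widetilde R\subseteq\CC[\cV_\tau]$ for all $i\in L$. These ideals are nonzero by Lemma \ref{lem:generic} (a). Therefore $\widetilde R$ is the normalization of $\CC[\cV_\tau]$.

Let $\bs^\circ$ arise from $\bs$ by lowering each entry in $L$ by one, so $|\bs^\circ|=|\bs|-|L|$. Suppose $|\bs^\circ|<r$. A determinant $[y_D]$ that is nonzero on $\cY_\tau$ uses at most $s_i$ rows of block $i$. So it uses $\ell$ rows of some block in $L$. By \eqref{eq:conductor} it lies in $\CC[\cV_\tau]$, and $\cV_\tau$ is normal.

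Suppose $|\bs^\circ|\ge r$. Then $\bs^\circ$ is a stable type without signs. Some $[y_D]$ is nonzero at a generic point $Y$ of $\cY_{\bs^\circ}\subset\cY_\tau$. A reflection moves $Y$ to another point of $\cY_{\bs^\circ}$, with the same Gram matrix and the opposite value of $[y_D]$. So $[y_D]\notin\CC[\cV_\tau]$, and $\cV_\tau$ is not normal.

In this last case, \eqref{eq:conductor} shows that $\cV_\tau$ is normal away from the zero set of $\sum_{i\in L}I_\ell(X_i)$, which is $\cV_{\bs^\circ}$. By \eqref{eq:dim}, that locus has codimension $\sum_{i\in L}(k_i-\ell+1)$. If this number is at least $2$, then $\cV_\tau$ is regular in codimension one. By Serre's criterion, it is not Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thresholds}]
The variety $\cV$ is the union of the $\cV_\tau$ with $\bs=\bt$. As $n\ge3$, these types are stable, except for (D2), which gives the origin. The stable ones give distinct varieties of equal dimension, so they index the components. For even $r\le2k$ there are at least three of them, in agreement with \cite[Theorem 6.3]{EMSS}.

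(a) If $r\ge2k$, then $I_{\ell+1}(X_i)=0$. If $r<2k$, then this ideal contains nonzero forms of degree $\ell+1\le r$, and these are not in $I$. So the claims on radicality and primality follow from Theorem \ref{thm:main} (b) and the list of components. The Cohen--Macaulay property for $r\ge2k-1$ is \cite[Proposition 2.3, Theorems 2.5 and 6.1]{EMSS}. If $r\le2k-2$, then $\ell-1\ge r-k$. Take $\bs=(\ell-1,\ell,\dots,\ell)$, with $\epsilon_2\epsilon_3=(-1)^\ell$ if $r$ is even. By Corollary \ref{cor:equal}, this gives an associated prime, and it is embedded.

(b) For odd $r$ and for $r\ge2k+1$, use Theorem \ref{thm:sing}. For even $r\le2k$, the variety $\cV$ is a reducible cone, so it is not normal. For $r=2k$ it is Cohen--Macaulay by (a).

Let $r\le2k-2$ be even. By \eqref{eq:parity}, at any point on two components some $X_i$ has rank below $\ell$. By \eqref{eq:P}, the point lies in $\cV_{\tau'}$ for a type $\tau'$ obtained from a component by lowering $s_i$ by one. If $\tau'$ is stable, then \eqref{eq:dim} shows that $\cV_{\tau'}$ has codimension $k-\ell+1\ge2$ in $\cV$. Otherwise $r=2$ and $\cV_{\tau'}$ is the origin, of codimension $kn-1\ge2$. Thus $\cV$ is not connected in codimension one. By Hartshorne's theorem \cite{Har}, it is not Cohen--Macaulay.

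(c) For a component we have $|\bs|-|L|=n(\ell-1)$. This is less than $2\ell$ exactly when $\ell=1$ or $(n,\ell)=(3,2)$. Since $n(k-\ell+1)\ge2$, the claim follows from Theorem \ref{thm:sing}.
\end{proof}

We finish with the multiplicities. For even $r$ and $\bs=\bt$, the formulas \eqref{eq:pq} give $\qq_\tau=\pp_\tau$, and hence $Q_\tau=P_\tau$. Odd ranks behave differently.

\begin{proposition}\label{prop:mult}
If $r$ is odd and $|\bt|\ge r$, then $I$ has multiplicity $\prod_{i=1}^n(1+k_i-t_i)$ along $\cV$.
\end{proposition}

\begin{proof}
The type $\bt$ is stable, so a generic matrix in $\cV$ has rank $r$. On matrices of rank $r$, the map $Y\mapsto YY^T$ is a smooth surjection onto the symmetric matrices of rank $r$, being equivariant between two $\GL(K)$-orbits. The scheme ${\rm Spec}\,S$ is the preimage of ${\rm Spec}\,R$. So both have the same generic multiplicity, namely the product of those of the rings $T^{(i)}$.

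If $k_i\le\ell$, then $T^{(i)}$ is reduced. Let $k_i>\ell$, and work where the first $\ell$ rows of $Y_i$ are independent. The equations among these rows define a smooth variety. Let $U$ be their span. Each other row lies in $U^\perp$, so locally it can be written as $u_a+z_aw$, with $u_a\in U$ and with $w\cdot w$ a unit. The remaining equations are $z_az_b=0$ for all $a,b>\ell$. They define a scheme of length $1+k_i-\ell$.
\end{proof}

\begin{example}[$r=3$]
For $n\ge3$ blocks of size $k$, the multiplicity is $k^n$. This explains the values $8$ and $16$ found by computer for $k=2$ and $n=3,4$ in \cite[Examples 2.10 and 6.8]{EMSS}. For the matrix \eqref{eq:nine}, the degree $3915$ in \cite[Table 1]{EMSS} factors as $27\cdot145$, so the reduced variety has degree $145$.
\end{example}

\end{document}
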